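\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fF}{\mathcal F}
\newcommand{\eE}{\mathcal E}
\newcommand{\sS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Polytopes with simplicial or cubical facets]
{Barycentric subdivisions of polytopes with simplicial or cubical facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenti and Welker asked whether the barycentric subdivision of the
boundary of a convex polytope always has a real-rooted $h$-polynomial.
The answer is known to be positive for simplicial and for cubical
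polytopes, and negative in general. This paper shows that it is positive
whenever the facets are arbitrary simplicial polytopes, or arbitrary
cubical polytopes. Hence it is positive for all polytopes which are simple
at edges and for the zonotopes of paving matroids. The simplicial statement
extends to Gorenstein* posets, for which it is best possible, and to other
uniform triangulations. The proof folds the recurrence for the refined
Eulerian polynomials into one which preserves interlacing in the variable
$2x/(1+x^2)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Brenti and Welker~\cite{BW08} discovered that barycentric subdivision turns
every simplicial complex with nonnegative $h$-vector into one whose
$h$-polynomial has only real roots. They asked whether
$h(\sd(\partial P),x)$ is real-rooted for every convex polytope $P$, where
$\sd(\partial P)$ is the barycentric subdivision of the boundary complex.
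Their theorem answers this for simplicial polytopes and, by polarity, for
simple ones. Athanasiadis~\cite{Ath21} settled the case of cubical
polytopes, following partial results of Hlavacek and Solus~\cite{HS21}, and
more examples arise from pyramids and prisms~\cite{AK23}. The question was
recently answered in the negative by Faustini, Ferroni and
Piazza~\cite[Theorem~7.4]{FFP26}. Thus the problem is now to find how far
the theorem of Brenti and Welker extends.

The proofs in the simplicial and cubical cases, as well as the general
theory of uniform triangulations of Athanasiadis~\cite{Ath22}, rely on all
cells of a given dimension being alike. The $h$-polynomial of the
subdivision is then a nonnegative combination of the members of one fixed
interlacing sequence. Our main result removes this restriction on the
facets.

\begin{theorem}\label{thm:mainA}
Let $P$ be a convex polytope. If all facets of $P$ are simplicial
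polytopes, or all facets of $P$ are cubical polytopes, then
$h(\sd(\partial P),x)$ is real-rooted.
\end{theorem}

In other words, only the faces of codimension two are required to be
simplices, or combinatorial cubes. Polytopes of the first kind are often
called \emph{quasi-simplicial}. Their polars are the polytopes \emph{simple
at edges}~\cite{Kh86}, which include all hyperbolic Coxeter polytopes of
finite volume. The theorem applies to these too, since polar polytopes have
isomorphic barycentric subdivisions. Polytopes of the second kind include
every $n$-dimensional zonotope any $n-1$ of whose generators are linearly
independent, that is, every zonotope whose matroid is paving.

In the simplicial case, convexity is not needed. Recall that Gorenstein*
posets include the face posets of all regular cell decompositions of
spheres, with a minimum and a maximum adjoined.

\begin{theorem}\label{thm:mainB}
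Let $Q$ be a Gorenstein* poset of rank $n+1$, such that $[\hat0,y]$ is a
Boolean lattice for every $y\in Q$ of rank $n-1$. Then the order complex of
$Q\smallsetminus\{\hat0,\hat1\}$ has a real-rooted $h$-polynomial.
\end{theorem}

This statement fails if ``Gorenstein*'' is weakened to ``Cohen--Macaulay'',
and it fails if rank $n-1$ is replaced by rank $n-2$; see
Examples~\ref{ex:CM} and~\ref{ex:codim3}. We do not know whether the second
change is possible for polytopes.

We now describe the method and the organization of the paper. After the
background of Section~\ref{sec:pre}, Section~\ref{sec:euler} studies
polynomials of the form $f(x)+x^nf(1/x)$, where $f(x)$ is a nonnegative
combination of the members of a sequence produced by an Eulerian
recurrence. The two summands are real-rooted, but their sum need not be.
We show that the recurrence induces a pair of recurrences on symmetric
polynomials, and that these preserve interlacing in the variable
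$z=2x/(1+x^2)$. Consequently, every nonreal root of the sum lies on the
unit circle, where it can be excluded by $\gamma$-positivity
(Theorem~\ref{thm:fold}).

Section~\ref{sec:roots} shows that the polynomials in
Theorems~\ref{thm:mainA} and~\ref{thm:mainB} have this form. Their
$\gamma$-positivity comes from the nonnegativity of the $\mathbf{cd}$-index,
due to Stanley~\cite{Sta94} and Karu~\cite{Ka06}. Section~\ref{sec:apps}
treats other uniform triangulations and polytopal balls, and
Section~\ref{sec:rem} gives the two counterexamples and some questions.

The use of Eulerian recurrences to prove interlacing is standard; see
\cite{SV15}, \cite[Section~7.8]{Bra15} and \cite[Section~6]{Ath22}. Closest
to Section~\ref{sec:euler} is the work of Br\"and\'en and Solus~\cite{BS21}
and of Athanasiadis and Tzanaki~\cite{AT21} on symmetric decompositions.
Those papers compare $f(x)$ with its reversal in the variable $x$, under
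additional inequalities on the coefficients of the combination. No such
inequalities are needed to locate the roots in Theorem~\ref{thm:fold}~(a).

\section{Preliminaries}
\label{sec:pre}

We refer to~\cite{StaCCA} for simplicial complexes, simplicial posets and
the Cohen--Macaulay property. The $h$-polynomial of an $(n-1)$-dimensional
simplicial complex $\Delta$ is
\[
h(\Delta,x)=\sum_{F\in\Delta}x^{|F|}(1-x)^{n-|F|}
           =\sum_{k=0}^n h_k(\Delta)x^k .
\]
The barycentric subdivision $\sd(K)$ of a regular cell complex $K$ is the
order complex of its poset of nonempty cells. A graded poset $Q$ with
$\hat0$ and $\hat1$ is \emph{Gorenstein*} if the order complex of
$Q\smallsetminus\{\hat0,\hat1\}$ is a real homology sphere.

Let $f(z)$ and $g(z)$ be real-rooted polynomials, with roots
$\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$,
respectively. Then $f(z)$ \emph{interlaces} $g(z)$ if
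$\deg g-\deg f\in\{0,1\}$ and
$\beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\cdots$. The zero polynomial is
considered real-rooted; it interlaces and is interlaced by every
real-rooted polynomial. In this paper, an \emph{interlacing sequence} is a
sequence $(f_0,\dots,f_m)$ of real-rooted polynomials with nonnegative
coefficients in which $f_i$ interlaces $f_j$ for all $i<j$.

\begin{lemma}[{\cite[Section~7.8]{Bra15}}]\label{lem:interlace}
Let $(f_0,\dots,f_m)$ be an interlacing sequence of polynomials in $z$.
Then every nonnegative linear combination of the $f_i$ is real-rooted, and
the sequences
\[
\Bigl(\,\sum_{i\ge k}f_i\Bigr)_{0\le k\le m+1}
\qquad\text{and}\qquad
\Bigl(z\sum_{i<k}f_i+\sum_{i\ge k}f_i\Bigr)_{0\le k\le m+1}
\]
are interlacing.
\end{lemma}

Let $\sS_n$ be the space of real polynomials $g(x)$ such that
$x^ng(1/x)=g(x)$, and write $n=2\nu+\varepsilon$ with
$\varepsilon\in\{0,1\}$. A polynomial $g\in\sS_n$ is
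\emph{$\gamma$-positive} if it is a nonnegative combination of the
polynomials $x^i(1+x)^{n-2i}$, for $0\le i\le\nu$. We will use the
following consequence of the nonnegativity of the $\mathbf{cd}$-index,
obtained by setting $\mathbf c=1+x$ and $\mathbf d=2x$.

\begin{theorem}[{\cite{Ka06}; see \cite[Section~2.3]{Ga05}}]\label{thm:karu}
For every Gorenstein* poset $Q$, the $h$-polynomial of the order complex of
$Q\smallsetminus\{\hat0,\hat1\}$ is $\gamma$-positive.
\end{theorem}

The polynomials $(1+x)^\varepsilon(2x)^i(1+x^2)^{\nu-i}$, for
$0\le i\le\nu$, form another basis of $\sS_n$. Thus, every $g\in\sS_n$
determines a unique polynomial $\widehat g(z)$ of degree at most $\nu$
such that
\[
g(x)=(1+x)^\varepsilon(1+x^2)^\nu\,
\widehat g\Bigl(\frac{2x}{1+x^2}\Bigr).
\]
The map $g\mapsto\widehat g$ is linear. It sends the elements $(1+x^2)g$
and $2xg$ of $\sS_{n+2}$ to $\widehat g$ and $z\widehat g$, respectively.

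\begin{lemma}\label{lem:circle}
Let $g\in\sS_n$ be nonzero and suppose that $\widehat g$ is real-rooted.
Then every nonreal root of $g$ lies on the unit circle. If $g$ is also
$\gamma$-positive, then it is real-rooted.
\end{lemma}

\begin{proof}
Write $\widehat g(z)=c\prod_{i=1}^e(z-z_i)$, with all $z_i$ real. Then
\[
g(x)=c\,(1+x)^\varepsilon(1+x^2)^{\nu-e}
\prod_{i=1}^e\bigl(2x-z_i(1+x^2)\bigr).
\]
If one of the displayed factors has nonreal roots, then these are complex
conjugates with product one. This proves the first assertion. If
$g(x)=\sum_i\gamma_ix^i(1+x)^{n-2i}$ with all $\gamma_i\ge0$, then for
$|\theta|<\pi$ we have
\[
e^{-\mathrm in\theta/2}g(e^{\mathrm i\theta})
=\sum_i\gamma_i\bigl(2\cos(\theta/2)\bigr)^{n-2i}>0 .
\]
Hence $-1$ is the only possible root of $g$ on the unit circle.
\end{proof}

\section{Eulerian sequences}
\label{sec:euler}

This section contains the algebraic part of the argument. We call a
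sequence $q=(q_0,\dots,q_m)$ of real polynomials in $x$ a \emph{mirror
sequence of degree $d$} if
\[
x^dq_k(1/x)=q_{m-k}(x)\qquad\text{for }0\le k\le m.
\]
Given such a sequence, define $\eE(q)=(q'_0,\dots,q'_{m+1})$ by
\begin{equation}\label{eq:E}
q'_k=x\sum_{i<k}q_i+\sum_{i\ge k}q_i .
\end{equation}
This is a mirror sequence of degree $d+1$, since
\[
x^{d+1}q'_k(1/x)=\sum_{i<k}q_{m-i}+x\sum_{i\ge k}q_{m-i}=q'_{m+1-k}.
\]

\begin{definition}\label{def:euler}
A mirror sequence is \emph{Eulerian} if it can be obtained from a
palindromic sequence of nonnegative constants, regarded as a mirror
sequence of degree zero, by finitely many of the following operations:
\begin{itemize}
\item[(i)] replacing $q$ by $\eE(q)$;
\item[(ii)] replacing each $q_k$ by $w_kq_k$, where $w_k=w_{m-k}\ge0$ are
constants;
\item[(iii)] deleting the first and the last term, when $m\ge2$.
\end{itemize}
\end{definition}

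\begin{example}\label{ex:sd}
Define polynomials $p_{d,k}(x)$, for $0\le k\le d$, by
\begin{equation}\label{eq:p}
\sum_{t\ge0}t^k(t+1)^{d-k}x^t=\frac{p_{d,k}(x)}{(1-x)^{d+1}}
\end{equation}
and let $p_d=(p_{d,0},\dots,p_{d,d})$. Then $p_0=(1)$ and
$p_{d+1}=\eE(p_d)$; see \cite[Example~7.8.8]{Bra15} or
\cite[Lemma~6.3 and Example~7.1]{Ath22}. Hence $p_d$ is Eulerian of degree
$d$. Brenti and Welker~\cite{BW08} proved that
\begin{equation}\label{eq:BW}
h(\sd(K),x)=\sum_{k=0}^d h_k(K)\,p_{d,k}(x)
\end{equation}
for every $(d-1)$-dimensional simplicial complex $K$ and, more generally,
for the cell complex $K$ of any simplicial poset of rank $d$.
\end{example}

The main result of this section is the following.

\begin{theorem}\label{thm:fold}
Let $(q_0,\dots,q_m)$ be an Eulerian sequence of degree $d$, let
$a_0,\dots,a_m$ be nonnegative real numbers and set
\[
f(x)=\sum_{k=0}^m a_kq_k(x),\qquad g(x)=f(x)+x^{d+1}f(1/x).
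\]
Assume that $g$ is nonzero.
\begin{itemize}
\item[(a)] Every nonreal root of $g$ lies on the unit circle.
\item[(b)] If $g$ is $\gamma$-positive, then it is real-rooted.
\item[(c)] If $a_k\le a_{m-k}$ for all $k\le m/2$, then $g$ is
$\gamma$-positive and hence real-rooted.
\end{itemize}
\end{theorem}

Nonreal roots do occur. For instance, $f=p_{d,0}$ gives
$g=(1+x^2)p_{d,0}$ when $d\ge1$.

For the proof, we attach to every mirror sequence $q$ of degree $d$ the
polynomials
\[
R_k=q_k+xq_{m-k},\qquad T_k=\frac{q_k-xq_{m-k}}{1-x}
\qquad(0\le k\le m).
\]
The quotient is a polynomial because $q_k(1)=q_{m-k}(1)$. The mirror
property shows that $R_k\in\sS_{d+1}$ and $T_k\in\sS_d$. The key point is
that $\eE$ exchanges the roles of these two families.

\begin{lemma}\label{lem:rec}
Let $R'_k$ and $T'_k$ be the polynomials attached to $\eE(q)$. Then, for
$0\le k\le m+1$,
\begin{align}
T'_k&=\sum_{i\ge k}R_i,\label{eq:T}\\
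R'_k&=2x\sum_{i<k}T_i+(1+x^2)\sum_{i\ge k}T_i.\label{eq:R}
\end{align}
\end{lemma}

\begin{proof}
Fix $k$ and set
\[
U=\sum_{i<k}q_i,\quad V=\sum_{i\ge k}q_i,\quad
U^*=\sum_{i<k}q_{m-i},\quad V^*=\sum_{i\ge k}q_{m-i}.
\]
Then $q'_k=xU+V$, $\,q'_{m+1-k}=U^*+xV^*$ and $U+V=U^*+V^*$. Therefore,
\begin{align*}
(1-x)T'_k&=x(U-U^*)+V-x^2V^*\\
&=x(V^*-V)+V-x^2V^*=(1-x)(V+xV^*),
\end{align*}
which proves~\eqref{eq:T}. After multiplication by $1-x$, the left-hand
side of~\eqref{eq:R} minus the right-hand side becomes
\[
(1-x)(xU+V+xU^*+x^2V^*)-2x(U-xU^*)-(1+x^2)(V-xV^*).
\]
This equals $x(1+x)(U^*+V^*-U-V)$, which is zero.
\end{proof}

\begin{proposition}\label{prop:interlace}
For every Eulerian sequence, $(\widehat R_0,\dots,\widehat R_m)$ and
$(\widehat T_0,\dots,\widehat T_m)$ are interlacing sequences.
\end{proposition}

\begin{proof}
For a palindromic sequence of nonnegative constants we have
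$R_k=(1+x)q_k$ and $T_k=q_k$, so that $\widehat R_k=\widehat T_k=q_k$ and
the statement holds. Operation~(ii) multiplies $R_k$ and $T_k$ by $w_k$,
and operation~(iii) passes to subsequences. Both preserve the statement.
For operation~(i), Lemma~\ref{lem:rec} gives
\[
\widehat{T'_k}=\sum_{i\ge k}\widehat R_i,\qquad
\widehat{R'_k}=z\sum_{i<k}\widehat T_i+\sum_{i\ge k}\widehat T_i,
\]
and Lemma~\ref{lem:interlace} applies.
\end{proof}

\begin{proposition}\label{prop:gamma}
For every Eulerian sequence and every $k\le m/2$, the four polynomials
\[
T_{m-k},\qquad T_k-T_{m-k},\qquad R_{m-k},\qquad R_k+R_{m-k}
\]
are $\gamma$-positive.
\end{proposition}

\begin{proof}
The statement is clear in degree zero and is preserved by operations (ii)
and~(iii). Suppose that it holds for $q$, so that in particular all $T_i$
are $\gamma$-positive. To prove it for $\eE(q)$, let $k\le(m+1)/2$ and
$l=m+1-k$. By~\eqref{eq:T},
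\[
T'_l=\sum_{i\ge l}R_i,\qquad
T'_k-T'_l=\frac12\sum_{i=k}^{m-k}(R_i+R_{m-i}),
\]
and both are $\gamma$-positive. Now set
\[
A=\sum_{i<k}T_i,\qquad B=\sum_{i=k}^{m-k}T_i,\qquad C=\sum_{i\ge l}T_i.
\]
The polynomials $B$, $C$ and $A-C=\sum_{i<k}(T_i-T_{m-i})$ are
$\gamma$-positive. Since $1+x^2=(1+x)^2-2x$, Equation~\eqref{eq:R} yields
\begin{align*}
R'_l&=2x(A-C+B)+(1+x)^2C,\\
R'_k+R'_l&=4x(A-C)+(1+x)^2(B+2C).
\end{align*}
These are $\gamma$-positive as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
By the mirror property, $g=\sum_ka_kR_k$. Thus $\widehat g$ is
real-rooted, by Proposition~\ref{prop:interlace} and
Lemma~\ref{lem:interlace}, and parts (a) and (b) follow from
Lemma~\ref{lem:circle}. Under the assumption of part~(c), $g$ is a
nonnegative combination of the polynomials $R_k+R_{m-k}$ and $R_{m-k}$ for
$k\le m/2$. Hence it is $\gamma$-positive by Proposition~\ref{prop:gamma}.
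\end{proof}

\section{Real-rootedness of the $h$-polynomial}
\label{sec:roots}

This section proves Theorems~\ref{thm:mainA} and~\ref{thm:mainB}. We assume
throughout that $n\ge2$, the other cases being trivial. We begin with a
consequence of the Dehn--Sommerville equations. For order complexes, it is
also immediate from the familiar symmetry of the flag $h$-vector of an
Eulerian poset.

\begin{lemma}\label{lem:DS}
Let $\Sigma$ be an $(n-1)$-dimensional homology sphere and $W$ be a set of
pairwise nonadjacent vertices of $\Sigma$. Suppose that the subcomplex
$\Lambda$ induced on the remaining vertices has dimension $n-2$. Then
\[
h(\Sigma,x)=h(\Lambda,x)+x^nh(\Lambda,1/x).
\]
\end{lemma}

\begin{proof}
Set $A=h(\Lambda,x)$, $A^*=x^{n-1}h(\Lambda,1/x)$ and
$B=\sum_{w\in W}h(\lk_\Sigma(w),x)$. Since a face of $\Sigma$ has at most
one vertex in $W$, we have
\[
h(\Sigma,x)=(1-x)A+xB.
\]
The Dehn--Sommerville equations state that $h(\Sigma,x)\in\sS_n$ and
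$B\in\sS_{n-1}$. Hence $(1-x)A+xB=(x-1)A^*+B$, which means that $B=A+A^*$.
Substituting, we get $h(\Sigma,x)=A+xA^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainB}]
Let $\Sigma$ be the order complex of $Q\smallsetminus\{\hat0,\hat1\}$ and
$W$ be the set of elements of $Q$ of rank $n$. The elements of rank at most
$n-1$ form a simplicial poset of rank $n-1$. This poset is Cohen--Macaulay,
since that property is preserved by rank selection. By a theorem of
Stanley~\cite{Sta91}, its $h$-vector $(a_0,\dots,a_{n-1})$ is therefore
nonnegative. In the notation of Lemma~\ref{lem:DS},
Equation~\eqref{eq:BW} gives
\[
h(\Lambda,x)=\sum_{k=0}^{n-1}a_k\,p_{n-1,k}(x).
\]
By that lemma, $h(\Sigma,x)$ is the polynomial $g$ of
Theorem~\ref{thm:fold} for the Eulerian sequence $p_{n-1}$. It is
$\gamma$-positive by Theorem~\ref{thm:karu}, and hence real-rooted by
Theorem~\ref{thm:fold}~(b).
\end{proof}

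We now turn to cubes. Let $K$ be a cubical complex of dimension $d-1$,
which has $f_j$ faces of dimension $j$. Adin's \emph{cubical $h$-vector}
$(h^c_0,\dots,h^c_d)$ of $K$ is defined~\cite{Ad96} by $h^c_0=2^{d-1}$ and
\begin{equation}\label{eq:adin}
\sum_{k=0}^{d-1}(h^c_k+h^c_{k+1})x^k
=\sum_{j=0}^{d-1}f_j\,(2x)^j(1-x)^{d-1-j}.
\end{equation}
It is nonnegative when $K$ is shellable \cite[Theorem~5]{Ad96}. The formula
and the recurrence in the next lemma are due to Athanasiadis~\cite{Ath21}.
We include a proof, in the normalization needed here.

\begin{lemma}\label{lem:cubical}
For every $d\ge1$ there exists an Eulerian sequence
$c_d=(c_{d,0},\dots,c_{d,d})$ of degree $d$ such that
\[
h(\sd(K),x)=\sum_{k=0}^d h^c_k\,c_{d,k}(x)
\]
for every $(d-1)$-dimensional cubical complex $K$.
\end{lemma}

\begin{proof}
Let $u_{d,k}(t)=(t-\frac12)^k(t+\frac12)^{d-1-k}$ for $0\le k\le d-1$, and
let $u_{d,-1}=u_{d,d}=0$. Define $c_{d,k}(x)$ by
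\[
\frac{c_{d,k}(x)}{(1-x)^d}=2^{1-d}\delta_{k,0}
+\sum_{t\ge1}\bigl(u_{d,k-1}(t)+u_{d,k}(t)\bigr)x^t .
\]
For $t\ge1$, the number of $t$-element multichains of nonempty faces of $K$
is $Z(t)=\sum_jf_j(2t-1)^j$. Setting $x=(2t-1)/(2t+1)$ in~\eqref{eq:adin}
shows that $Z(t)=\sum_k(h^c_k+h^c_{k+1})u_{d,k}(t)$. The proposed formula
follows, because
\[
\frac{h(\sd(K),x)}{(1-x)^d}=1+\sum_{t\ge1}Z(t)x^t .
\]

We have $c_1=(1,x)=\eE((1))$. For $d\ge2$, let
\[
(C_0,\dots,C_d)=(2c_{d,0},\,c_{d,1},\dots,c_{d,d-1},\,2c_{d,d}).
\]
Since $u_{d,k}-u_{d,k+1}=u_{d-1,k}$ for $0\le k\le d-2$, the definition
gives
\[
C_k-C_{k+1}=(1-x)\,c_{d-1,k}\qquad\text{for }0\le k\le d-1.
\]
Moreover, $c_{d,0}(x)/(1-x)^d=\sum_{t\ge0}(t+\frac12)^{d-1}x^t$, and so
$C_d=xC_0$. Summing the differences, we find that $C_0=\sum_kc_{d-1,k}$,
and then that $(C_0,\dots,C_d)=\eE(c_{d-1})$. Thus $c_d$ is obtained from
$c_{d-1}$ by operations (i) and~(ii).
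\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainA}]
Let $n$ be the dimension of $P$. Its face lattice is Gorenstein* of rank
$n+1$, so the simplicial case is contained in Theorem~\ref{thm:mainB}.

Suppose that all facets of $P$ are cubical. Then the $(n-2)$-skeleton $K$
of $\partial P$ is a cubical complex. It is shellable, because $\partial P$
is shellable~\cite{BM71} and shellability of polytopal complexes passes to
skeleta \cite[Sections~4 and~8]{BW83}. Hence its cubical $h$-vector is
nonnegative and, by Lemma~\ref{lem:cubical}, $h(\sd(K),x)$ is a nonnegative
combination of the members of the Eulerian sequence $c_{n-1}$. We apply
Lemma~\ref{lem:DS} to $\Sigma=\sd(\partial P)$, taking $W$ to be the set of
facets of $P$. This gives
\[
h(\sd(\partial P),x)=h(\sd(K),x)+x^nh(\sd(K),1/x).
\]
Theorems~\ref{thm:karu} and~\ref{thm:fold}~(b) complete the proof.
\end{proof}

\section{Applications}
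\label{sec:apps}

We first consider other uniform triangulations. A triangulation $\Lambda'$
of a simplicial complex $\Lambda$ is \emph{$\fF$-uniform}~\cite{Ath22} if
its restrictions to faces of the same dimension have the same $f$-vector,
these $f$-vectors being recorded in an array $\fF$. By
\cite[Theorem~4.1]{Ath22}, there are polynomials $p_{\fF,d,k}(x)$ such that
\begin{equation}\label{eq:uniform}
h(\Lambda',x)=\sum_{k=0}^dh_k(\Lambda)\,p_{\fF,d,k}(x)
\end{equation}
whenever $\Lambda$ has dimension $d-1$. We write
$p_{\fF,d}=(p_{\fF,d,0},\dots,p_{\fF,d,d})$.

\begin{theorem}\label{thm:uniform}
Let $P$ be an $n$-dimensional polytope with simplicial facets and let
$\Lambda'$ be an $\fF$-uniform triangulation of the $(n-2)$-skeleton
$\Lambda$ of $\partial P$. Extend $\Lambda'$ to a triangulation $\Sigma$ of
$\partial P$ by coning over the boundary of each facet from an interior
point. If $p_{\fF,n-1}$ is Eulerian of degree $n-1$, then $h(\Sigma,x)$ is
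real-rooted.
\end{theorem}

\begin{proof}
Let $F_1,\dots,F_s$ be a line shelling of $P$. For $1<t<s$, the facets of
$F_t$ which lie in none of $F_1,\dots,F_{t-1}$ generate a ball
$B_t\subset\partial F_t$, which meets $F_1\cup\dots\cup F_{t-1}$ exactly
in its boundary. Thus $\partial F_1,B_2,\dots,B_{s-1}$ is a convex ear
decomposition of $\Lambda$. By a theorem of Chari~\cite{Ch97}, this implies
that $h_k(\Lambda)\le h_{n-1-k}(\Lambda)$ for $k\le(n-1)/2$. These numbers
are nonnegative, since $\Lambda$ is Cohen--Macaulay. The result follows
from~\eqref{eq:uniform}, Lemma~\ref{lem:DS} and
Theorem~\ref{thm:fold}~(c).
\end{proof}

\begin{example}\label{ex:edgewise}
The theorem applies to the $r$-fold edgewise subdivision for every
$r\ge n-1$. To see this, for $k\in\ZZ$ let $e_{d,k}(x)$ be the Laurent
polynomial whose coefficient of $x^j$ is that of $x^{rj}$ in
$x^k(1+x+\dots+x^{r-1})^d$. Then $p_{\fF,d,k}=e_{d,k}$ for $0\le k\le d$;
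see \cite[Section~5]{Ath22}. Clearly,
\[
e_{d,k+r}=xe_{d,k},\qquad e_{d+1,k}=e_{d,k}+e_{d,k+1}+\dots+e_{d,k+r-1}.
\]
Let $e_d$ be the sequence of the $e_{d,k}$ with $|2k-d|\le r$. The sequence
$e_0$ has middle term $1$ and all other terms zero. If $d+r$ is odd, then
$e_d$ has $r$ terms and the displayed relations give $e_{d+1}=\eE(e_d)$.
If $d+r$ is even, then $e_d$ has $r+1$ terms, the last being $x$ times the
first. In this case, $e_{d+1}$ is obtained by halving the two end terms of
$e_d$, applying $\eE$ and deleting the two end terms. Hence $e_d$ is
Eulerian of degree $d$ for every $d$. When $r\ge d$, operation~(iii) shows
that so is $p_{\fF,d}$.

The same holds for the triangulations $\sd_{r,s}$, with $1\le s<r$, of
\cite[Example~7.4]{Ath22}. These agree with the edgewise subdivision on the
$s$-skeleton and are extended by successive coning, so that
$p_{\fF,d+1}=\eE(p_{\fF,d})$ for $d\ge s+1$ by \cite[Lemma~6.3]{Ath22}.
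\end{example}

Our second application extends \cite[Proposition~8.1]{Ath22}, which
concerns triangulated balls. It applies, for instance, to every subdivision
of a polytope into simplicial polytopes.

\begin{corollary}\label{cor:ball}
Let $B$ be a polytopal complex homeomorphic to an $(n-1)$-dimensional ball,
whose maximal cells are simplicial polytopes. Then both summands of the
symmetric decomposition
\[
h(\sd(B),x)=h(\sd(\partial B),x)+\theta(x)
\]
have nonnegative coefficients and only real roots.
\end{corollary}

\begin{proof}
The first summand has these properties by~\cite{BW08}, since $\partial B$
is a simplicial sphere. Let $\Lambda$ be the $(n-2)$-skeleton of $B$. Then
$\partial B\subseteq\Lambda$ are Cohen--Macaulay simplicial complexes of
the same dimension, and so $a_k=h_k(\Lambda)-h_k(\partial B)\ge0$ for all
$k$, by \cite[Theorem~2.1]{Sta93}.

Attaching one cell to $B$ along $\partial B$ produces a regular cell
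sphere. Lemma~\ref{lem:DS}, applied to its barycentric subdivision, gives
\[
h(\sd(B),x)+x\,h(\sd(\partial B),x)
=h(\sd(\Lambda),x)+x^nh(\sd(\Lambda),1/x).
\]
We subtract $(1+x)h(\sd(\partial B),x)$ and use the fact that
$h(\sd(\partial B),x)\in\sS_{n-1}$. This shows that
$\theta(x)=f(x)+x^nf(1/x)$, where $f=\sum_ka_kp_{n-1,k}$. The polynomial
$\theta(x)$ is $\gamma$-positive for every regular cell ball, by a theorem
of Ehrenborg and Karu~\cite{EK07}; see also \cite[Section~4]{KMS19}. Hence
it has nonnegative coefficients and is real-rooted, by
Theorem~\ref{thm:fold}~(b).
\end{proof}

\section{Further directions}
\label{sec:rem}

We first show that neither hypothesis of Theorem~\ref{thm:mainB} can be
relaxed. Both examples use the fact that a limit of real-rooted polynomials
of bounded degree is real-rooted.

\begin{example}\label{ex:CM}
Let $\Delta$ be the boundary complex of the cyclic $4$-polytope with $v$
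vertices, so that $h(\Delta)=(1,v-4,\binom{v-3}2,v-4,1)$. Attach $31v$
cells of dimension four, each along the whole of $\Delta$. Then attach
$M=2v\binom{v-3}2$ simplices of dimension four, each along one facet of
$\Delta$. The resulting regular cell complex $K$ is Cohen--Macaulay, its
cells of dimension at most three are simplices and
\[
h(\sd(K),x)=\bigl(1+(31v-1)x\bigr)h(\sd(\Delta),x)+Mp_{5,1}(x).
\]
We have $p_{4,2}=4x+16x^2+4x^3$ and $p_{5,1}=16x+66x^2+36x^3+2x^4$. Hence,
as $v\to\infty$, the polynomial $h(\sd(K),x)/M$ tends to
\[
\tfrac{31}2\,x\,p_{4,2}(x)+p_{5,1}(x)=4x\,(4+32x+71x^2+16x^3).
\]
The cubic factor has negative discriminant. Thus $h(\sd(K),x)$ is not
real-rooted for large $v$.
\end{example}

\begin{example}\label{ex:codim3}
Let $n=2j+2$ and let $C$ be the cyclic $2j$-polytope with $v$ vertices.
Start with the boundary of the two-fold pyramid over $C$, and perform $M$
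stellar subdivisions on facets which are simplices. Each of these adds
$S(x)=\sum_{k=1}^{n-1}p_{n,k}(x)$ to the $h$-polynomial of the barycentric
subdivision. Then replace the cell $C$ by $N+1$ copies with a common
boundary, inserting a new facet between consecutive copies. This adds
$2Nx\,h(\sd(\partial C),x)$. The result is a regular cell sphere of
dimension $n-1$, whose cells of dimension at most $n-3$ are simplices.

Letting $M,N\to\infty$ in a suitable ratio and then $v\to\infty$, we
obtain $S(x)+\lambda x\,p_{2j,j}(x)$ as a limit of rescaled
$h$-polynomials, for any given $\lambda>0$. Write $S(x)=\sum_is_ix^i$.
Equation~\eqref{eq:p} shows that $s_1=2^n-2$, $\,0<s_2<2\cdot3^n$ and
\[
p_{2j,j}(x)=2^jx+2^j(3^j-2j-1)x^2+\cdots .
\]
For $\lambda=s_2/2^j$, the coefficients of $x$ and $x^2$ in the limit are
$s_1$ and $2s_2$, and that of $x^3$ is at least $s_2(3^j-2j-1)$. Since
$2\sqrt3>3$, these coefficients violate log-concavity for large $j$. Hence
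the limit is not real-rooted.
\end{example}

The spheres of Example~\ref{ex:codim3} are not polytopal. Is
$h(\sd(\partial P),x)$ real-rooted for every polytope $P$ whose faces of
codimension three are simplices? A proof would have to use more than the
Gorenstein* property. It would also be interesting to know whether
Theorem~\ref{thm:mainA} extends to all zonotopes, and whether
Theorem~\ref{thm:uniform} holds for every uniform triangulation which
satisfies the hypotheses of \cite[Theorem~1.2]{Ath22}.

\end{document}
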